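\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\lr}[1]{\langle #1 \rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\| #1 \|}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Random data for NLS with derivative nonlinearity: a short proof]{A short proof of almost sure well-posedness for the Schr\"odinger equation with derivative nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q55}

\begin{document}

\begin{abstract}
We study the equation $(i\partial_t+\Delta)u=\pm\partial(\overline{u}^m)$ on $\R^d$, $d+m\ge5$, with Wiener randomized data below the scaling critical regularity.
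Hirayama and Okamoto proved almost sure local well-posedness, and small data global well-posedness and scattering, by means of $U^2$ and $V^2$ spaces, bilinear Strichartz estimates and a long case analysis.
We derive these results from linear estimates, H\"older's inequality and one normal form identity, written with the heat semigroup.
A single argument covers all $d$ and $m$.
The range of regularities contains theirs, and is strictly larger when $m\ge3$ and $(d,m)\ne(2,3)$.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the initial value problem
\begin{equation}\label{NLS}
\left\{
\begin{aligned}
&(i\partial_t+\Delta)u=\pm\partial(\overline{u}^m),\\
&u(0,\cdot)=\phi
\end{aligned}
\right.
\end{equation}
for $u:\R\times\R^d\to\C$, where $m\ge2$ is an integer.
The operator $\partial$ may be any Fourier multiplier in $x$ whose symbol is bounded by $C|\xi|$.
This includes $|\nabla|$ and the linear combinations of the $\partial/\partial x_j$.
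For these examples the equation is preserved by $u\mapsto\lambda^{\frac1{m-1}}u(\lambda^2t,\lambda x)$, and the homogeneous Sobolev norm left unchanged by this scaling has order
\[
s_c:=\frac d2-\frac1{m-1}.
\]

Let us recall the deterministic theory for $d+m\ge4$.
Local well-posedness in $H^s(\R^d)$ for $s>s_c$ is due to Gr\"unrock \cite{Gru}.
Hirayama \cite{H14}, \cite{H15} reached $s=s_c$ and obtained global solutions and scattering for small data.
In these works the derivative is recovered from the fact that $\overline{u}^m$ has no nontrivial resonance.

To go below $s_c$, one randomizes the data on unit cubes in frequency, as in \cite{ZF}, \cite{LM}, \cite{BOP1}, \cite{BOP2}.
Fix $\psi\in\mathcal{S}(\R^d)$, supported in $[-1,1]^d$, whose translates by $\Z^d$ add up to $1$.
Take independent complex random variables $g_n$, $n\in\Z^d$, on $(\Omega,\mathcal F,\PP)$.
We require their real and imaginary parts to be independent, to have mean zero, and to satisfy
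\[
\mathbb{E}\,e^{y\operatorname{Re}g_n}\le e^{cy^2},\qquad \mathbb{E}\,e^{y\operatorname{Im}g_n}\le e^{cy^2}\qquad(y\in\R)
\]
with $c$ independent of $n$.
The Wiener randomization of $\phi$ is
\begin{equation}\label{rand}
\phi^\omega:=\sum_{n\in\Z^d}g_n(\omega)\psi(D-n)\phi.
\end{equation}

Hirayama and Okamoto \cite[Theorems 1.1 and 1.3]{HO} proved the two theorems below for $\alpha(d,m)<s<s_c$, where
\[
\alpha(d,m):=\max\Big(\frac{d-1}{d}s_c,\ \frac{s_c}2,\ s_c-\frac d{2(d+1)}\Big).
\]
Our purpose is to give a simpler proof.
It works above the threshold
\begin{equation}\label{sstar}
s_*:=
\begin{cases}
\frac{d-1}{d}s_c,&\text{if }m=2,\\[2pt]
\max\big(\frac{2}{m+1}s_c,\ s_c-\frac12,\ s_c-\frac d4\big),&\text{if }m\ge3.
\end{cases}
\end{equation}
We write $S(t):=e^{it\Delta}$.
The space $X(I)$ in the statements is a Banach space continuously embedded in the bounded continuous functions from $I$ to $H^{s_c}(\R^d)$; see Definition \ref{def:spaces}.

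\begin{thm}\label{thm:LWP}
Let $d\ge1$, $m\ge2$, $d+m\ge5$ and $s_*<s<s_c$.
There are $C,c,\gamma>0$ with the following property.
For every $\phi\in H^s(\R^d)$ and $0<T<1$ there is an event $\Omega_T$ with
\[
\PP(\Omega_T)\ge1-C\exp\Big(-\frac{c}{T^\gamma\norm{\phi}_{H^s}^2}\Big)
\]
on which \eqref{NLS} with data $\phi^\omega$ has exactly one solution in
\[
S(t)\phi^\omega+X((-T,T))\subset S(t)\phi^\omega+C((-T,T);H^{s_c})\subset C((-T,T);H^s).
\]
In particular, almost surely there is such a solution for some $T=T_\omega>0$.
\end{thm}

\begin{rmk}
We have $s_*\le\alpha(d,m)$, because $\frac2{m+1}\le\frac12$ for $m\ge3$ and $\min(\frac12,\frac d4)\ge\frac d{2(d+1)}$.
Equality holds only for $m=2$ and for $(d,m)=(2,3)$.
For example, $s_*=\frac12$ and $\alpha=\frac23$ when $d=m=3$.
\end{rmk}

For small data the solution is global.

\begin{thm}\label{thm:GWP}
Let $d$, $m$, $s$ be as in Theorem \ref{thm:LWP} and let $\phi\in H^s(\R^d)$.
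For almost every $\omega$ there is $\eps(\omega)>0$ such that, whenever $0<\eps\le\eps(\omega)$, equation \eqref{NLS} with data $\eps\phi^\omega$ has exactly one solution
\[
u\in\eps S(t)\phi^\omega+X(\R)\subset C(\R;H^s).
\]
This solution scatters: there are $v_\pm^\omega\in H^{s_c}(\R^d)$ with
\[
\lim_{t\to\pm\infty}\norm{u(t)-S(t)(\eps\phi^\omega+v_\pm^\omega)}_{H^{s_c}}=0.
\]
Moreover, $\eps(\omega)\ge1$ with probability at least $1-C\exp(-c/\norm{\phi}_{H^s}^2)$, where $C,c>0$ do not depend on $\phi$.
\end{thm}

As in \cite{HO}, uniqueness refers to an auxiliary space for the nonlinear part.
Ours is built from Lebesgue norms instead of $U^2$ and $V^2$ norms, and uniqueness holds in the whole space, with no smallness condition.

Following Bourgain \cite{Bou}, we put $z:=S(t)\phi^\omega$ and solve for $v:=u-z$:
\begin{equation}\label{pert}
\cL v=\pm\partial\big(\overline{(z+v)}^{\,m}\big),\qquad v(0)=0,\qquad\text{where }\cL:=i\partial_t+\Delta.
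\end{equation}
One has to recover the derivative $\partial$, and to gain a further $s_c-s$ derivatives when $z$ carries the highest frequency.
The proof in \cite{HO}, which is the only earlier one known to us, does so with modulation bounds and bilinear Strichartz estimates in the spaces of \cite{HHK}.
It treats $m=2$ and $m\ge3$ separately.
It then distinguishes cases according to the number of factors $z$, the relative sizes of the frequencies and the position of the largest modulation.
Two observations make this unnecessary.

First, the resonance function $\Phi=|\xi|^2+|\xi_1|^2+\dots+|\xi_m|^2$ is a sum of squares, so that $\Phi^{-1}=\int_0^\infty e^{-\tau\Phi}d\tau$ is an integral of products of heat multipliers.
The normal form which removes $\partial(\overline{u}^m)$ is therefore
\[
\int_0^\infty\partial e^{\tau\Delta}\big(\overline{e^{\tau\Delta}u}\big)^m\,d\tau.
\]
It involves only pointwise products, and it is controlled by the same $L^2_{t,x}$ estimate as $\overline{u}^m$ itself.

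Second, $z$ gains $\frac1b-\frac1a$ derivatives in $L^a_xL^b_t$ for suitable $b<a$.
Hence the additional regularity comes from H\"older's inequality
\[
\norm{(P_{>N}z)\,u^{m-1}}_{L^2_{t,x}}\le\norm{P_{>N}z}_{L^a_xL^b_t}\norm{u}_{L^p_xL^q_t}^{m-1},
\]
in which the remaining factors are not decomposed at all.
The gain places $v$ strictly above $s_c$, so no critical function space is needed, even globally in time.

Most of the ingredients have a history.
Normal forms for dispersive equations go back to Shatah \cite{Sha}.
For quadratic Schr\"odinger equations they were used by Cohn \cite{Cohn}, and by Oh and Stefanov \cite{OS} to obtain nonlinear smoothing.
The pairing of local smoothing with maximal function norms is the method of Kenig, Ponce and Vega \cite{KPV}.
Dodson, L\"uhrmann and Mendelson \cite{DLM} used it, together with an improved estimate on unit cubes, in place of bilinear estimates for the cubic equation with random data; our second observation is a variant of their idea.
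The probabilistic argument, and the subcritical choice of regularity for $v$, follow Burq and Tzvetkov \cite{BT} and B\'enyi, Oh and Pocovnicu \cite{BOP1}.
The division of time into intervals depending on the frequency in Proposition \ref{prop:Duh} is borrowed from \cite{BGT}, \cite{KoTz}.
Apart from classical inequalities, the only results used without proof are Proposition \ref{prop:Str} and Lemma \ref{lem:Khin}.

Section \ref{S:prob} contains the bounds for free solutions and their randomization.
In Section \ref{S:spaces} we fix the exponents and the spaces, and estimate the Duhamel integral.
The multilinear estimate is proved in Section \ref{S:nonlinear}, and the theorems are deduced in Section \ref{S:proof}.

\subsection*{Notation}
We set $k:=m-1$.
The letters $N$ and $K$ denote elements of $2^{\Z}$.
Fix a real radial $\varphi\in C_0^\infty(\R^d)$ which equals $1$ for $|\xi|\le1$ and vanishes for $|\xi|\ge2$.
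Put $P_{\le N}:=\varphi(D/N)$, $P_{>N}:=1-P_{\le N}$ and $P_N:=P_{\le N}-P_{\le N/2}$.

By a \emph{mixed norm} $E=E(I)$ we mean $L^q_tL^r_x$ or $L^r_xL^q_t$ on $I\times\R^d$, where $I$ is an interval and $q,r\in[2,\infty]$.
The projections above and $e^{\tau\Delta}$, $\tau\ge0$, are convolutions in $x$ with measures of bounded total variation, so they are uniformly bounded on $E$.
We define
\[
\norm{u}_{\Lambda^\nu(E)}:=\norm{u}_E+\sup_{N\ge1}N^\nu\norm{P_Nu}_E .
\]
For $\nu>0$, summing a geometric series gives
\begin{equation}\label{tail}
\norm{P_{>K}u}_E\lesssim K^{-\nu}\norm{u}_{\Lambda^\nu(E)}.
\end{equation}
Implicit constants never depend on $I$.

\section{The probabilistic lemmas}\label{S:prob}

In this section $I=\R$.
We start from the Strichartz estimates.

\begin{prop}[\cite{KT}]\label{prop:Str}
If $2\le\mu\le\infty$, $2\le r<\infty$ and $\frac2\mu+\frac dr=\frac d2$, then $\norm{S(t)f}_{L^\mu_tL^r_x}\lesssim\norm{f}_{L^2}$.
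\end{prop}

\begin{lem}\label{lem:free}
Let $\norm{f}_{L^2}=1$, and let $\supp\hat f$ lie in a cube of side $\ell$ and in the ball $\{|\xi|\le M\}$.
Let $\mu,\rho,p,q,a,b\in[2,\infty)$.
\begin{enumerate}
\item[(i)] If $\frac2\mu+\frac d\rho\le\frac d2$, then $\norm{S(t)f}_{L^\mu_tL^\rho_x}\lesssim\ell^{\frac d2-\frac d\rho-\frac2\mu}$.
\item[(ii)] If $2+\frac4d\le p\le q$, then $\norm{S(t)f}_{L^p_xL^q_t}\lesssim M^{\frac2p-\frac2q}\ell^{\frac d2-\frac{d+2}p}$.
\item[(iii)] Let the cube be $n+[-1,1]^d$, $n\in\Z^d$. If $\beta:=\frac1b-\frac1a>0$ and $\frac{d+2}a+\max(d,2)\beta\le\frac d2$, then $\norm{S(t)f}_{L^a_xL^b_t}\lesssim\lr{n}^{-\beta}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is Proposition \ref{prop:Str} followed by Bernstein's inequality in $x$.
For fixed $x$, the function $t\mapsto S(t)f(x)$ has Fourier support in $[-M^2,0]$.
Thus (ii) follows from Bernstein's inequality in $t$ and (i) with $\mu=\rho=p$.

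In (iii) we have $b<a$ and $\frac2b+\frac da=\frac{d+2}a+2\beta\le\frac d2$.
Minkowski's inequality and (i) give $\norm{S(t)f}_{L^a_xL^b_t}\le\norm{S(t)f}_{L^b_tL^a_x}\lesssim1$, which suffices for bounded $n$.
We may therefore assume $|n_1|=\max_j|n_j|\ge2$.
On the cube, $\xi_1$ then has constant sign and $|\xi_1|\sim\lr n$.
Write $\xi=(\xi_1,\xi')$.
We use Minkowski's inequality in $\xi'$, Plancherel's theorem in $t$ after the substitution $\xi_1\mapsto\xi_1^2$, and the Cauchy--Schwarz inequality in $\xi'$ to get
\[
\norm{S(t)f}_{L^\infty_xL^2_t}\lesssim\int\Big(\int\frac{|\hat f(\xi_1,\xi')|^2}{|\xi_1|}\,d\xi_1\Big)^{\frac12}d\xi'\lesssim\lr n^{-\frac12}.
\]
(If $d=1$, there is no $\xi'$.)
The hypothesis implies $r:=(1-2\beta)a\ge2+\frac4d$.
Hence, by H\"older's inequality and (i),
\[
\norm{S(t)f}_{L^a_xL^b_t}\le\norm{S(t)f}_{L^\infty_xL^2_t}^{2\beta}\norm{S(t)f}_{L^r_{t,x}}^{1-2\beta}\lesssim\lr n^{-\beta}.\qedhere
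\]
\end{proof}

Estimates on unit cubes pass to $S(t)\phi^\omega$ through the following moment bound.

\begin{lem}[{\cite[Lemma 3.1]{BT}}]\label{lem:Khin}
For $\lambda\ge2$ and $(c_n)\in\ell^2(\Z^d)$, one has $\norm{\sum_nc_ng_n}_{L^\lambda(\Omega)}\lesssim\sqrt\lambda\,\norm{(c_n)}_{\ell^2}$.
\end{lem}

\begin{lem}\label{lem:prob}
Let $E$ be a mixed norm with finite exponents, and let $\nu\ge0$.
Suppose that $\norm{S(t)f}_E\lesssim\lr n^{s-\nu}\norm f_{L^2}$ whenever $\supp\hat f\subset n+[-1,1]^d$, $n\in\Z^d$.
Then, for all $R>0$,
\[
\PP\big(\norm{S(t)\phi^\omega}_{\Lambda^\nu(E)}>R\big)\le C\exp\big(-cR^2/\norm\phi_{H^s}^2\big).
\]
The same bound holds for $\PP(\norm{\phi^\omega}_{H^s}>R)$.
\end{lem}

\begin{proof}
Let $\lambda_0$ be the larger exponent of $E$, and let $\lambda\ge\lambda_0$.
Lemma \ref{lem:Khin} and two applications of Minkowski's inequality give
\[
\Big\|\sum_ng_nh_n\Big\|_{L^\lambda(\Omega;E)}^2\lesssim\lambda\Big\|\Big(\sum_n|h_n|^2\Big)^{\frac12}\Big\|_E^2\le\lambda\sum_n\norm{h_n}_E^2.
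\]
We apply this to $z_n:=S(t)\psi(D-n)\phi$ and to $P_Nz_n$, $N\ge1$, which vanishes unless $N\sim\lr n$.
For $z=S(t)\phi^\omega$ we obtain
\begin{align*}
\norm z_{L^\lambda(\Omega;\Lambda^\nu(E))}^2
&\lesssim\norm z_{L^\lambda(\Omega;E)}^2+\sum_{N\ge1}N^{2\nu}\norm{P_Nz}_{L^\lambda(\Omega;E)}^2\\
&\lesssim\lambda\sum_n\lr n^{2\nu}\norm{z_n}_E^2\lesssim\lambda\norm\phi_{H^s}^2.
\end{align*}
By Chebyshev's inequality, the probability in question is at most $(C_0\sqrt\lambda\norm\phi_{H^s}/R)^\lambda$.
Take $\lambda=(R/(eC_0\norm\phi_{H^s}))^2$.
If this number is less than $\lambda_0$, the claim is trivial with $C=e^{\lambda_0}$.
For the last assertion, use $L^2_x$ in place of $E$ and $h_n=\lr\nabla^s\psi(D-n)\phi$.
\end{proof}

\section{Function spaces and their properties}\label{S:spaces}

\subsection{Choice of the exponents}
From now on $d+m\ge5$ and $s_*<s<s_c$.
Fix $\beta$ with $s_c-s<\beta<s_c-s_*$, and put
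\[
\sigma:=s+\beta>s_c.
\]
Thus $\beta$ is the number of derivatives to be gained, and $\sigma$ is the regularity of $v$.
By \eqref{sstar}, we have $\beta<\frac12-\frac1d$ if $m=2$ (in which case $d\ge3$), and $\beta<\min(\frac12,\frac d4)$ if $m\ge3$.
In both cases $s_*\ge\frac2{k+2}s_c$, so that $2\beta<\frac{2k}{k+2}s_c<ks$.

Take $a=d+2$ if $m=2$, and $a<\infty$ sufficiently large if $m\ge3$.
Then
\begin{equation}\label{exp:a}
\frac{d+2}a+\max(d,2)\beta<\frac d2.
\end{equation}
Define $b,p,q$ and choose $\rho$ so that
\begin{equation}\label{exp:holder}
\frac1b=\frac1a+\beta,\qquad\frac1a+\frac kp=\frac1b+\frac kq=\frac12,\qquad s_c-\beta<\frac d\rho<s.
\end{equation}
Then $2<\rho<\infty$.
By \eqref{exp:a} we have $2<b<a$, and so $p<q<\infty$.
Also $p\ge2+\frac4d$: there is equality if $m=2$, while $p>2k\ge2+\frac4d$ if $m\ge3$.
Furthermore,
\[
\frac2p-\frac2q=\frac{2\beta}k<s,\qquad\frac dp+\frac2q=\frac1k\Big(1+\frac d2-\frac{d+2}a-2\beta\Big)>\frac1k.
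\]
To obtain a small factor on short intervals, we also perturb the time exponents.
Put $\frac1{\mu_\theta}:=\frac1{2k}-\theta$ and $\frac1{q_\theta}:=\frac1q-\theta$.
We have just checked that
\begin{equation}\label{exp:final}
0<\frac d2-\frac d\rho-\frac2{\mu_\theta}<\beta,\qquad0<\frac d2-\frac dp-\frac2{q_\theta}<s_c,\qquad\frac2p-\frac2{q_\theta}<s
\end{equation}
for $\theta=0$.
Fix $\delta>0$ so small that $\mu_\delta$ and $q_\delta$ are positive and finite and \eqref{exp:final} holds for $\theta=\delta$ too.

\subsection{Definition of the spaces}
On an interval $I$, put
\[
\norm u_{Y_\theta}:=\norm u_{\Lambda^s(L^{\mu_\theta}_tL^\rho_x)}+\norm u_{L^p_xL^{q_\theta}_t},\qquad\norm u_Y:=\norm u_{Y_0}+\norm u_{Y_\delta}.
\]
H\"older's inequality in $t$ gives
\begin{equation}\label{kappa}
\norm u_{Y_0}\le\kappa_I\norm u_Y,\qquad\kappa_I:=\min(1,|I|^\delta).
\end{equation}

\begin{dfn}\label{def:spaces}
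The space $X(I)$ consists of all $v\in C(I;L^2)$ such that $\cL v=|\nabla|f$ for some (necessarily unique) $f\in L^2(I\times\R^d)$, and
\[
\norm v_{X(I)}:=\norm v_Y+\norm v_{\Lambda^\sigma(L^\infty_tL^2_x)}+\norm f_{\Lambda^\sigma(L^2_{t,x})}<\infty.
\]
The space $Z(I)$ consists of all free solutions $z=S(t)z_0$ with
\[
\norm z_{Z(I)}:=\norm z_Y+\norm z_{\Lambda^\sigma(L^a_xL^b_t)}+\norm{z_0}_{H^s}<\infty.
\]
\end{dfn}

Neither norm increases under restriction to a subinterval.
The space $X(I)$ is complete, since the relation $\cL v=|\nabla|f$ passes to limits in the sense of distributions.
As $\sigma>s_c$, every $v\in X(I)$ is the uniform limit in $H^{s_c}$ of $P_{\le N}v$.
Hence $v\in C(I;H^{s_c})$, and $\norm v_{L^\infty_tH^{s_c}}\lesssim\norm v_{X(I)}$.

\begin{cor}\label{cor:Z}
For $\phi\in H^s(\R^d)$ and $R>0$,
\[
\PP\big(\norm{S(t)\phi^\omega}_{Z(\R)}>R\big)\le C\exp\big(-cR^2/\norm\phi_{H^s}^2\big).
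\]
\end{cor}

\begin{proof}
Apply Lemma \ref{lem:prob} with $(E,\nu)=(L^{\mu_\theta}_tL^\rho_x,s)$, $(L^p_xL^{q_\theta}_t,0)$ and $(L^a_xL^b_t,\sigma)$, where $\theta\in\{0,\delta\}$.
In view of \eqref{exp:a} and \eqref{exp:final}, its hypothesis follows from the three parts of Lemma \ref{lem:free} with $\ell=2$ and $M\sim\lr n$.
\end{proof}

\subsection{The Duhamel integral}
Given $t_0\in I$, we write
\[
\Gamma[f](t):=-i\int_{t_0}^tS(t-t')f(t')\,dt',
\]
so that $\cL\Gamma[f]=f$.
Let $L^2_N$ be the space of functions in $L^2(\R^d)$ with Fourier support in $\{N/2\le|\xi|\le2N\}$.
The next proposition shows that the boundary term of a normal form has to be estimated only in $L^2_{t,x}$.

\begin{prop}\label{prop:Duh}
Let $E$ be a mixed norm such that $\norm{S(t)h}_{E(\R)}\le A\norm h_{L^2}$ for all $h\in L^2_N$.
Suppose that $f=\cL B+W$, where $f,B\in L^2(I;L^2_N)$ and $W\in L^1(I;L^2_N)$.
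Then $\norm{\Gamma[f]}_{E(I)}\lesssim A\,c(I)$, where
\[
c(J):=N^{-1}\norm f_{L^2(J;L^2)}+N\norm B_{L^2(J;L^2)}+\norm W_{L^1(J;L^2)}.
\]
If $I=\R$, then $S(-t)\Gamma[f](t)$ converges in $L^2$ as $t\to\pm\infty$.
\end{prop}

\begin{proof}
Let $J$ be an interval, $t_1\in J$, and $w\in C(J;L^2_N)$ with $\cL w\in L^1(J;L^2_N)$.
Duhamel's formula gives the pointwise bound
\[
|w(t)|\le|S(t-t_1)w(t_1)|+\int_J|S(t-t')\cL w(t')|\,dt'.
\]
By Minkowski's inequality,
\begin{equation}\label{transfer}
\norm w_{E(J)}\le A\big(\norm{w(t_1)}_{L^2}+\norm{\cL w}_{L^1(J;L^2)}\big).
\end{equation}
If $|I|\le N^{-2}$, then $\norm f_{L^1(I;L^2)}\le c(I)$, and we are done.

Otherwise, partition $I$ into intervals $J$ with $N^{-2}\le|J|\le2N^{-2}$, and note that $\sum_Jc(J)^2\lesssim c(I)^2$.
Since $\cL B=f-W$ is locally integrable with values in $L^2_N$, we may take $B$ continuous.
Apply \eqref{transfer} to $B$ and average over $t_1\in J$.
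Doing this for both $E$ and $L^\infty_tL^2_x$, we find
\begin{equation}\label{short}
\norm B_{E(J)}\lesssim A\,c(J),\qquad\sup_{t\in J}\norm{B(t)}_{L^2}\lesssim c(J).
\end{equation}
The exponents of $E$ are at least $2$, so the triangle inequality applied to $|B|^2=\sum_J\mathbf 1_J|B|^2$ gives
$\norm B_{E(I)}^2\le\sum_J\norm B_{E(J)}^2\lesssim A^2c(I)^2$.
The estimate now follows from
\[
\Gamma[f]=B-S(t-t_0)B(t_0)+\Gamma[W]
\]
and from \eqref{transfer} for the last two terms.
This formula also gives the limits, because $W\in L^1_tL^2_x$ and, by \eqref{short}, $\norm{B(t)}_{L^2}\to0$ as $t\to\pm\infty$.
\end{proof}

\section{The nonlinear estimate}\label{S:nonlinear}

Both theorems rest on the following deterministic bound.

\begin{lem}\label{lem:main}
Let $I$ be an interval and $t_0\in I$.
Suppose that each of $w_1,\dots,w_m$ is taken from $X(I)$ or from $Z(I)$, and write $\norm{w_j}$ for the corresponding norm.
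Then $v:=\Gamma[\partial(\overline{w_1\cdots w_m})]$ belongs to $X(I)$, and
\[
\norm v_{X(I)}\le C_1\kappa_I\prod_{j=1}^m\norm{w_j},
\]
where $C_1$ is independent of $I$ and $t_0$.
If $I=\R$, then $S(-t)v(t)$ converges in $H^{s_c}$ as $t\to\pm\infty$.
\end{lem}

\begin{proof}
Normalize $\norm{w_j}=1$ and write $\kappa=\kappa_I\le1$.
Put $w_j^\tau:=e^{\tau\Delta}w_j$ and
\[
F_\tau:=\prod_{j=1}^m\overline{w_j^\tau}\quad(\tau\ge0),\qquad
G_\tau:=\sum_{j=1}^m\overline{\cL w_j^\tau}\prod_{l\ne j}\overline{w_l^\tau}\quad(\tau>0).
\]
Thus $v=\Gamma[\partial F_0]$.

\medskip\noindent
\textbf{Step 1:} bounds for the factors.

Let $\eta:=\min(\frac d{2\rho},\frac14)$.
Since $s>\frac d\rho$, Bernstein's inequality shows that $Y_0$ controls $L^{2k}_tL^\infty_x$.
We also have $\norm{e^{\tau\Delta}}_{L^\rho\to L^\infty}\lesssim\tau^{-\frac d{2\rho}}$.
Together with \eqref{kappa}, these facts give
\begin{equation}\label{factor1}
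\norm{w_j^\tau}_{L^\infty_tL^2_x}\lesssim1,\qquad\norm{w_j^\tau}_{Y_0}\lesssim\kappa,\qquad\norm{w_j^\tau}_{L^{2k}_tL^\infty_x}\lesssim\kappa\lr\tau^{-\eta}.
\end{equation}
Next, $\cL w_j^\tau=|\nabla|e^{\tau\Delta}f_j$ with $\norm{f_j}_{\Lambda^\sigma(L^2_{t,x})}\le1$, where $f_j=0$ if $w_j\in Z(I)$.
With $\frac1r:=\frac12-\frac1\rho$, we have
\begin{equation}\label{factor2}
\norm{\cL w_j^\tau}_{\Lambda^\sigma(L^2_{t,x})}\lesssim\tau^{-\frac12},\qquad\norm{\cL w_j^\tau}_{L^2_tL^r_x}\lesssim\tau^{-\frac{1-\beta}2}.
\end{equation}
The first bound follows from $|\xi|e^{-\tau|\xi|^2}\lesssim\tau^{-1/2}$.
For the second, use the Sobolev embedding $\dot H^{d/\rho}\hookrightarrow L^r$, the inequality
$|\xi|^{1+\frac d\rho}e^{-\tau|\xi|^2}\lesssim\tau^{-\frac{1-\beta}2}|\xi|^{\beta+\frac d\rho}$,
and $\beta+\frac d\rho<\sigma$.

\medskip\noindent
\textbf{Step 2:} bounds for the products.

Placing $k$ factors $w_l^\tau$ in $L^{2k}_tL^\infty_x$, we get from Step 1
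\begin{equation}\label{low}
\norm{F_\tau}_{L^2_{t,x}}\lesssim\kappa\lr\tau^{-\eta},\qquad\norm{G_\tau}_{L^1_tL^2_x}\lesssim\kappa\tau^{-\frac12}\lr\tau^{-\eta}.
\end{equation}
We claim that, for $N\ge1$,
\begin{equation}\label{high}
\norm{P_NF_\tau}_{L^2_{t,x}}\lesssim\kappa N^{-\sigma},\qquad
\norm{P_NG_\tau}_{L^1_tL^2_x}\lesssim\kappa\big(\tau^{-\frac12}N^{-\sigma}+\tau^{-\frac{1-\beta}2}N^{-s}\big).
\end{equation}
Choose $K$ with $\frac N{16m}<K\le\frac N{8m}$.
Then $P_N$ annihilates $\prod_{j=1}^mP_{\le K}h_j$ for any functions $h_j$, so
\[
P_N(h_1\cdots h_m)=\sum_{j=1}^mP_N\Big(P_{>K}h_j\prod_{l<j}P_{\le K}h_l\prod_{l>j}h_l\Big).
\]
We apply this to $F_\tau$ and to each summand of $G_\tau$.
In each resulting term we use H\"older's inequality, discard the bounded operators $P_N$ and $P_{\le K}$, and insert \eqref{tail}, \eqref{factor1} and \eqref{factor2}.

In $F_\tau$, the operator $P_{>K}$ falls on a factor from $X(I)$ or on one from $Z(I)$.
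The respective bounds are
\begin{align*}
\norm{P_{>K}w_j^\tau}_{L^\infty_tL^2_x}\prod_{l\ne j}\norm{w_l^\tau}_{L^{2k}_tL^\infty_x}&\lesssim\kappa N^{-\sigma},\\
\norm{P_{>K}w_j^\tau}_{L^a_xL^b_t}\prod_{l\ne j}\norm{w_l^\tau}_{L^p_xL^q_t}&\lesssim\kappa N^{-\sigma},
\end{align*}
by Definition \ref{def:spaces} and \eqref{exp:holder}.
In $G_\tau$, it falls on $\cL w_j^\tau$ or on some $w_{j'}^\tau$ with $j'\ne j$.
The respective bounds are
\begin{align*}
\norm{P_{>K}\cL w_j^\tau}_{L^2_{t,x}}\prod_{l\ne j}\norm{w_l^\tau}_{L^{2k}_tL^\infty_x}&\lesssim\kappa\tau^{-\frac12}N^{-\sigma},\\
\norm{\cL w_j^\tau}_{L^2_tL^r_x}\norm{P_{>K}w_{j'}^\tau}_{L^{2k}_tL^\rho_x}\prod_{l\ne j,j'}\norm{w_l^\tau}_{L^{2k}_tL^\infty_x}&\lesssim\kappa\tau^{-\frac{1-\beta}2}N^{-s}.
\end{align*}
This proves \eqref{high}.

\medskip\noindent
\textbf{Step 3:} the normal form.

Since $i\partial_t\overline w=\Delta\overline w-\overline{\cL w}$ and $\Delta w_j^\tau=\partial_\tau w_j^\tau$, the product rule gives $i\partial_tF_\tau=\partial_\tau F_\tau-G_\tau$.
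(This is the only place where it matters that every factor is conjugated.)
Consequently
\begin{equation}\label{identity}
\partial_\tau\big(e^{\tau\Delta}F_\tau\big)=\cL\big(e^{\tau\Delta}F_\tau\big)+e^{\tau\Delta}G_\tau.
\end{equation}
The computation is legitimate for $\tau>0$, because $w_j^\tau$ is a smooth function of $\tau$ with values in $H^1_{\mathrm{loc}}(I;H^\nu)$ for every $\nu$.
We apply $P_N\partial$ to \eqref{identity} and integrate over $0<\tau<\infty$.
The result is $P_N\partial F_0=\cL B_N+W_N$, where
\[
B_N:=-\int_0^\infty P_N\partial e^{\tau\Delta}F_\tau\,d\tau,\qquad W_N:=-\int_0^\infty P_N\partial e^{\tau\Delta}G_\tau\,d\tau.
\]
Indeed, Plancherel's theorem gives
\begin{equation}\label{heat}
\norm{P_N\partial e^{\tau\Delta}h}_{L^2}\lesssim Ne^{-\tau N^2/4}\norm{P_Nh}_{L^2}.
\end{equation}
By \eqref{low}, the two integrals therefore converge absolutely in $L^2_{t,x}$ and $L^1_tL^2_x$ respectively, and there is no boundary term at $\tau=\infty$.
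For almost every $t$, each $w_j(t)$ lies in $L^2\cap L^\infty\subset L^{2m}$, so $F_\tau(t)\to F_0(t)$ in $L^2_x$ as $\tau\to0$.
Moreover $\norm{F_\tau(t)}_{L^2}\le\norm{w_1(t)}_{L^2}\prod_{j\ge2}\norm{w_j(t)}_{L^\infty}\in L^2_t$.
By dominated convergence, $F_\tau\to F_0$ in $L^2_{t,x}$, which identifies the boundary term at $\tau=0$.

Let $c_N$ be the quantity $c(I)$ of Proposition \ref{prop:Duh} for this decomposition of $P_N\partial F_0$.
By \eqref{heat},
\[
c_N\lesssim\norm{P_NF_0}_{L^2_{t,x}}+\int_0^\infty e^{-\tau N^2/4}\Big(N^2\norm{P_NF_\tau}_{L^2_{t,x}}+N\norm{P_NG_\tau}_{L^1_tL^2_x}\Big)d\tau.
\]
Recall that $\int_0^\infty e^{-\tau N^2/4}\tau^{-\lambda}d\tau=C_\lambda N^{2\lambda-2}$ for $\lambda<1$, and that $\sigma=s+\beta$.
Hence \eqref{high} and \eqref{low} yield
\begin{equation}\label{cN}
c_N\lesssim\kappa N^{-\sigma}\quad(N\ge1),\qquad c_N\lesssim\norm{P_NF_0}_{L^2_{t,x}}+\kappa N^{2\eta}\quad(N<1).
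\end{equation}
In particular, since $\sigma>s_c$ and $\norm{F_0}_{L^2_{t,x}}\lesssim\kappa$,
\begin{equation}\label{cNsum}
\sum_N\lr N^{2s_c}c_N^2\lesssim\kappa^2.
\end{equation}

\medskip\noindent
\textbf{Step 4:} summation.

We apply Proposition \ref{prop:Duh} to $P_Nv=\Gamma[P_N\partial F_0]$, with $A=1$ for $L^\infty_tL^2_x$, and otherwise with $A$ given by Lemma \ref{lem:free} (i), (ii) for $\ell\sim M\sim N$.
For $\theta\in\{0,\delta\}$ we obtain $\norm{P_Nv}_{L^\infty_tL^2_x}\lesssim c_N$ and
\[
\norm{P_Nv}_{L^{\mu_\theta}_tL^\rho_x}\lesssim N^{\frac d2-\frac d\rho-\frac2{\mu_\theta}}c_N,\qquad
\norm{P_Nv}_{L^p_xL^{q_\theta}_t}\lesssim N^{\frac d2-\frac dp-\frac2{q_\theta}}c_N.
\]
By \eqref{exp:final}, these two exponents of $N$ lie in $(0,\sigma-s)$ and in $(0,\sigma)$ respectively.
By \eqref{cN}, both bounds are therefore summable over $N\in2^\Z$, the first even with the weight $\lr N^s$.
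Thus $\norm v_Y\lesssim\kappa$.

By almost orthogonality and \eqref{cNsum}, the series $v=\sum_NP_Nv$ converges in $H^{s_c}$, uniformly on $I$.
With \eqref{cN}, this shows that $v\in C(I;L^2)$ and $\norm v_{\Lambda^\sigma(L^\infty_tL^2_x)}\lesssim\kappa$.
Furthermore, $\cL v=|\nabla|f$ with $f=|\nabla|^{-1}\partial F_0$.
The multiplier $|\nabla|^{-1}\partial$ is bounded on $L^2$, so $\norm f_{\Lambda^\sigma(L^2_{t,x})}\lesssim\kappa$ by \eqref{low} and \eqref{high}.
Hence $\norm v_{X(I)}\lesssim\kappa$.

Finally, let $I=\R$.
Each $S(-t)P_Nv(t)$ has limits as $t\to\pm\infty$ by Proposition \ref{prop:Duh}.
By the uniform convergence of the series, $S(-t)v(t)$ has limits in $H^{s_c}$.
\end{proof}

\section{Proof of the main results}\label{S:proof}

Let $0\in I$, $z\in Z(I)$ and $v\in X(I)$.
Then $(z+v)^m\in L^2_{t,x}$ by \eqref{low}.
So \eqref{pert} makes sense in distributions, and it is equivalent to
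\[
v=\Psi(v):=\pm\Gamma\big[\partial\big(\overline{(z+v)}^{\,m}\big)\big],\qquad t_0=0.
\]

\begin{prop}\label{prop:det}
There is $c_0>0$ such that, if $0\in I$, $\norm z_{Z(I)}\le R$ and $\kappa_IR^k\le c_0$, then \eqref{pert} has exactly one solution $v\in X(I)$.
If $I=\R$, then $S(-t)v(t)$ converges in $H^{s_c}$ as $t\to\pm\infty$.
\end{prop}

\begin{proof}
Let $v$ and $v'$ have norm at most $R'$ in $X(I)$.
Expanding the powers and using Lemma \ref{lem:main}, we have
\begin{align*}
\norm{\Psi(v)}_{X(I)}&\le C_1\kappa_I(R+R')^m,\\
\norm{\Psi(v)-\Psi(v')}_{X(I)}&\le mC_1\kappa_I(R+R')^k\norm{v-v'}_{X(I)}.
\end{align*}
With $c_0:=(2^mmC_1)^{-1}$, the map $\Psi$ is a contraction of the closed ball of radius $R$.
This gives a solution, and the limits exist by the last assertion of Lemma \ref{lem:main}.

Now let $v,v'\in X(I)$ be any two solutions, with norms at most $R'$.
Suppose that $v(t_0)=v'(t_0)$, and let $J\subset I$ be an interval containing $t_0$.
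Lemma \ref{lem:main} on $J$ gives
\[
\norm{v-v'}_{X(J)}\le mC_1|J|^\delta(R+R')^k\norm{v-v'}_{X(J)}.
\]
Hence $v=v'$ on $J$ whenever $|J|$ is below a positive number independent of $t_0$.
Starting from $t_0=0$ and repeating, we get $v=v'$ on $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LWP}]
Let $I=(-T,T)$, $R=(c_0(2T)^{-\delta})^{1/k}$ and
\[
\Omega_T:=\{\omega:\norm{S(t)\phi^\omega}_{Z(\R)}\le R\}.
\]
On $\Omega_T$, Proposition \ref{prop:det} applies to $z=S(t)\phi^\omega$, and $u=z+v$ is the required solution.
Corollary \ref{cor:Z} gives the bound on $\PP(\Omega_T)$ with $\gamma=2\delta/k$.
In particular, $\bigcup_{j\ge2}\Omega_{1/j}$ has probability one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GWP}]
Let $R=c_0^{1/k}$.
By Corollary \ref{cor:Z}, the number
\[
\eps(\omega):=\min\big(1,\ R/\norm{S(t)\phi^\omega}_{Z(\R)}\big)
\]
is almost surely positive, and it equals $1$ with probability at least $1-C\exp(-cR^2/\norm\phi_{H^s}^2)$.
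For $0<\eps\le\eps(\omega)$, apply Proposition \ref{prop:det} with $I=\R$ and $z=\eps S(t)\phi^\omega$.
Then $u=z+v$ and $v_\pm^\omega=\lim_{t\to\pm\infty}S(-t)v(t)$ have the stated properties.
\end{proof}

\end{document}
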